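\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\term}[1]{\textit{\textbf{#1}}}
\newcommand{\blk}[4]{\filldraw[fill=gray!45,rounded corners=1pt] (#1-.42,#2-.42) rectangle (#3+.42,#4+.42);}
\newcommand{\mono}[2]{\blk{#1}{#2}{#1}{#2}}
\newcommand{\vac}[2]{\draw ({#1},{#2}) circle (.13);}

\begin{document}

\title[Hard squares beyond the conjectured feasible region]{Asymptotic Betti numbers for hard squares beyond the conjectured feasible region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C(n;p,q)$ be the configuration space of $n$ labeled unit squares in a $p$ by $q$ rectangle. Alpert, Kahle, and MacPherson proved that its $j$th Betti number grows like $n!$ when $(\frac{n}{pq},\frac{j}{pq})$ converges to an interior point of a certain ``feasible region'', and they expected no homology outside that region. We prove the same growth on a strictly larger region, the quadrilateral with vertices $(0,0)$, $(\frac13,\frac13)$, $(\frac34,\frac14)$, $(1,0)$. This disproves the conjectured bounds $j\le \frac{pq}{4}$ and $j\le n-\frac{8n^2}{9pq}$, and shows that the known bound $j\le\frac{pq}{3}$ is asymptotically sharp. We also prove that the homology vanishes when $8j+4n>5pq$. The large-scale boundary of the homological solid regime is thereby determined except within a triangle of area $\frac1{96}$.
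\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

As a system of hard particles is compressed, its configuration space shrinks and changes topology. Diaconis asked for the Betti numbers of such spaces \cite{Diaconis}. Alpert, Kahle, and MacPherson \cite{AKMstrip} proposed organizing the answer into a phase diagram, in which a choice of particles, container, and homological degree is called
\begin{itemize}
\item \emph{solid} when the homology group is zero,
\item \emph{gas} when shrinking the particles to points in the plane induces an isomorphism on that group, and
\item \emph{liquid} when neither happens.
\end{itemize}
This paper concerns the extent of the liquid regime for hard squares, and the size of the homology there.

For positive integers $p$ and $q$, let $C(n;p,q)$ be the space of $n$-tuples of points of $[1,p]\times[1,q]$ whose pairwise $L^\infty$ distances are at least $1$. The points are the centers of $n$ non-overlapping unit squares, called pieces. Homology is taken over an arbitrary field, and we use the area-normalized coordinates $x=n/pq$ and $y=j/pq$.

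Alpert, Bauer, Kahle, MacPherson, and Spendlove \cite[Theorem 1.1]{ABKMS} proved that $H_j[C(n;p,q)]\neq0$ implies
\begin{equation}\label{eq:known}
y\le\min\{x,\ 1-x,\ \tfrac13\}.
\end{equation}
They also realized every rational point of the region
\[
\mathcal R=\operatorname{conv}\Bigl(\{(0,0),(1,0)\}\cup\bigl\{(\tfrac3{4k},\tfrac3{4k}-\tfrac1{2k^2}):k\ge1\bigr\}\Bigr)
\]
by a nonzero homology class. The main theorem of Alpert, Kahle, and MacPherson in \cite{AKM} says that if $p,q\to\infty$ and $(\frac n{pq},\frac j{pq})$ converges to an interior point of $\mathcal R$, then $\dim H_j[C(n;p,q)]$ has the \term{factorial growth rate} of $n!$, meaning that its logarithm is $(1+o(1))\,n\log n$. They call $\mathcal R$ the feasible region and state their belief that there is no homology outside it. Both papers conjecture the somewhat weaker statement that nonzero homology requires
\begin{equation}\label{eq:conj}
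y\le\min\{x-\tfrac89x^2,\ 1-x,\ \tfrac14\};
\end{equation}
see \cite[Conjecture 1.2]{ABKMS} and \cite[Section 6]{AKM}. Later work has addressed the boundary between liquid and gas \cite{GKW}, and the fundamental group and first homology of the unordered spaces \cite{AG,PWZ}. To our knowledge, neither $\mathcal R$ nor \eqref{eq:known} has been improved.

We extend the theorem of \cite{AKM} from $\mathcal R$ to the quadrilateral
\[
\mathcal Q=\bigl\{(x,y): 0\le y\le\min\{x,\ \tfrac{2-x}5,\ 1-x\}\bigr\},
\]
whose vertices are $(0,0)$, $(\frac13,\frac13)$, $(\frac34,\frac14)$, and $(1,0)$. It strictly contains $\mathcal R$; see Figure~\ref{fig:regions}.

\begin{figure}
\centering
\begin{tikzpicture}[scale=9]
\fill[blue!15] (0,0)--(1/3,1/3)--(3/4,1/4)--(1,0)--cycle;
\fill[blue!35] (0,0)--(1,0)--(3/4,1/4)--(3/8,1/4)--(1/4,7/36)--(3/16,5/32)--(3/20,13/100)--(1/8,1/9)--(3/32,11/128)--(1/16,17/288)--cycle;
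\draw[thick] (0,0)--(1/3,1/3)--(3/4,1/4)--(1,0)--cycle;
\draw[dashed] (1/3,1/3)--(7/12,1/3)--(3/4,1/4);
\draw[->] (0,0)--(1.08,0) node[right] {$x$};
\draw[->] (0,0)--(0,.4) node[above] {$y$};
\node at (.52,.12) {$\mathcal R$};
\node at (.36,.285) {$\mathcal Q$};
\node at (.57,.31) {$\mathcal T$};
\node[above] at (1/3,1/3) {\small$(\frac13,\frac13)$};
\node[above] at (7/12,1/3) {\small$(\frac7{12},\frac13)$};
\node[above right] at (3/4,1/4) {\small$(\frac34,\frac14)$};
\node[below] at (1,0) {\small$1$};
\end{tikzpicture}
\caption{Factorial growth was known in the dark region $\mathcal R$. We prove it in the whole shaded quadrilateral $\mathcal Q$, and we show that there is no homology outside $\mathcal Q\cup\mathcal T$.}
\label{fig:regions}
\end{figure}

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ with the following property. If $p\le q$, and the point $(x,y)=(\frac n{pq},\frac j{pq})$ lies in $\mathcal Q$ at distance at least $K/\sqrt p$ from its boundary, then
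\[
6^{-n/3}\,n!\ \le\ \dim H_j[C(n;p,q)]\ \le\ (4e/x)^n\,n!.
\]
In particular, if $p_i\le q_i$, $p_i\to\infty$, and $(\frac{n_i}{p_iq_i},\frac{j_i}{p_iq_i})$ converges to an interior point of $\mathcal Q$, then
\[
\log\dim H_{j_i}[C(n_i;p_i,q_i)]=n_i\log n_i+O(n_i).
\]
\end{theorem}

The configuration space of $n$ points in the plane has Poincar\'e polynomial $\prod_{i<n}(1+it)$ \cite{Arnold}, so its $j$th Betti number is at most $2^nn^j$. Since $y<x$ in the interior of $\mathcal Q$, every sequence as in the theorem is eventually liquid.

Theorem~\ref{thm:main} contradicts the first and third bounds in \eqref{eq:conj}. It also shows that all three bounds in \eqref{eq:known} are asymptotically sharp. In particular, the largest degree in which a $p$ by $q$ rectangle supports homology is $(\frac13-O(p^{-1/2}))\,pq$. For $x\le\frac13$ and for $x\ge\frac34$, the region $\mathcal Q$ cannot be enlarged at all. For the densities in between, we improve \eqref{eq:known} as follows.

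\begin{theorem}\label{thm:vanish}
If $8j+4n>5pq$, then $H_j[C(n;p,q)]=0$.
\end{theorem}

Thus all homology lies in $\mathcal Q\cup\mathcal T$, where $\mathcal T$ is the triangle with vertices $(\frac13,\frac13)$, $(\frac7{12},\frac13)$, and $(\frac34,\frac14)$. All four vertices of $\mathcal Q$ are therefore true corners of the phase diagram. The area of $\mathcal Q$ is $\frac{20}{96}$ and that of $\mathcal T$ is $\frac1{96}$. We do not decide whether there is homology in the interior of $\mathcal T$.

All of our arguments take place in the cubical model of \cite{ABKMS}. A \term{site} is a point of $\mathbb Z^2$, and two sites are adjacent if their Euclidean distance is $1$. A \term{block} is the vertex set of a cell of the standard cubical structure on the plane. It is a \term{monomer}, a \term{domino}, or a \term{quad} according as that cell has dimension $0$, $1$, or $2$. For a finite set $D$ of sites, let $X(n;D)$ be the subcomplex of $(\mathbb R^2)^n$ whose cells are the $n$-tuples of pairwise disjoint blocks in $D$. When $D$ is the \term{board} $\{1,\dots,p\}\times\{1,\dots,q\}$, the complex $X(n;D)$ is a deformation retract of $C(n;p,q)$ \cite[Theorem 3.5]{ABKMS}. As in \cite{AKM}, the upper bound on Betti numbers comes from counting cells.

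\begin{lemma}\label{lem:upper}
For $n\ge1$ and all $j$, we have $\dim H_j[C(n;p,q)]\le(4e/x)^n\,n!$.
\end{lemma}

\begin{proof}
The board contains $(2p-1)(2q-1)$ blocks. So the complex has at most $(4pq)^n=(4/x)^nn^n$ cells, and $n^n\le e^nn!$.
\end{proof}

For the lower bound we keep the plan of \cite{AKM}: assemble a cycle and a dual cocycle from tiles, and then permute the labels. The new ingredient is a family of long, thin cycles, which we introduce in Section~\ref{sec:warmup}. Section~\ref{sec:permute} defines tiles and shows that tiling the board gives many independent classes. Section~\ref{sec:tiles} builds the tiles, and Section~\ref{sec:proof} assembles them to prove Theorem~\ref{thm:main}. Section~\ref{sec:vanish} proves Theorem~\ref{thm:vanish}, and Section~\ref{sec:open} lists what remains open.

\section{Warm-up theorem}\label{sec:warmup}

The cycles of \cite{ABKMS,AKM} are made from boxes orbiting inside larger boxes. In that way, $m+1$ pieces form an $m$-cycle using area $(m+1)^2$. We show here that a diagonal band of area $3m+2$ is enough.

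Put $c_i=(i,i)$, $a_i=(i,i+1)$, and $b_i=(i+1,i)$, and fix $m\ge1$. For $0\le i\le m$, the $i$th \term{room} is the quad $S_i=\{c_i,a_i,b_i,c_{i+1}\}$. The sites $c_1,\dots,c_m$ are the \term{hinges}. The hinge $c_i$ lies in $S_{i-1}$ and $S_i$, and the rooms have no other overlaps; see Figure~\ref{fig:rooms}.

\begin{figure}
\centering
\begin{tikzpicture}[scale=.7]
\foreach \i in {1,2,3} {\fill[gray!30] (\i-.5,\i-.5) rectangle (\i+.5,\i+.5);}
\foreach \i in {0,1,2,3} {
\draw (\i-.5,\i-.5) rectangle (\i+1.5,\i+1.5);
\node at (\i,\i+1) {$a_{\i}$};
\node at (\i+1,\i) {$b_{\i}$};}
\foreach \i in {0,1,2,3,4} {\node at (\i,\i) {$c_{\i}$};}
\end{tikzpicture}
\caption{The rooms for $m=3$, with the hinges shaded.}
\label{fig:rooms}
\end{figure}

\begin{theorem}\label{thm:warmup}
Let $D=(S_0\cup\dots\cup S_m)\setminus\{c_0,c_{m+1}\}$, a set of $3m+2$ sites. Then $H_m[X(m+1;D)]\ne0$.
\end{theorem}

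We construct the cycle in the generality needed later. A \term{string} of length $m$ consists of the rooms $S_0,\dots,S_m$ with labeled pieces allotted to them as follows. Each inner room has one piece. Each of the two end rooms is either \term{heavy}, with three pieces, or \term{light}, with one piece. From a light room we delete the outer corner, $c_0$ or $c_{m+1}$.

\subsection{Chains in one room}
For a room with one piece, let $s_i$ be the $0$-chain $[a_i]-[b_i]$. Let $l_i$ be the edge path from $b_i$ to $a_i$ through $c_i$, let $r_i$ be the edge path from $b_i$ to $a_i$ through $c_{i+1}$, and let $f_i$ be the $2$-cell $S_i$, oriented counterclockwise. Then
\[
\partial l_i=\partial r_i=s_i,\qquad \partial f_i=r_i-l_i.
\]
In the first room we use only $s_0$ and $r_0$, and in the last only $s_m$ and $l_m$.

If $S_0$ is heavy, we define $s_0$ and $r_0$ differently. Place its three pieces on the sites other than the hinge, giving a vertex $o$ of $X(3;S_0)$. Four successive slides carry the empty site once around the room. They form an edge path $r_0$ from $o$ to a vertex $o'$, which differs from $o$ by a $3$-cycle of the labels. Put $s_0=[o']-[o]$, so that again $\partial r_0=s_0$. If $S_m$ is heavy, define $s_m$ and $l_m$ in the same way.

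In all cases $s_i$ avoids the hinges, $l_i$ uses no hinge except $c_i$, and $r_i$ uses no hinge except $c_{i+1}$.

\subsection{Sharing the hinges}
An \term{assignment} gives each hinge to one of its two rooms. It selects a chain in each room $S_i$, namely $s_i$, $l_i$, $r_i$, or $f_i$, according as the room receives no hinge, only $c_i$, only $c_{i+1}$, or both.

\begin{lemma}\label{lem:string}
Consider a string of length $m$ with $n$ pieces, and let $D$ be the union of its rooms. There is an integral cellular $m$-cycle $z$ in $X(n;D)$ with the following properties.
\begin{enumerate}
\item In each cell of $z$, every piece lies in its own room.
\item Choose any assignment, and one cell from each of the chains it selects. The product of these cells has coefficient $\pm1$ in $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the chain complex with a generator $1$ in degree $0$, a generator $\varepsilon$ in degree $1$, and $\partial\varepsilon=1$. For each inner room, the boundary formulas above give a chain map $\Phi_i$ on $\Lambda\otimes\Lambda$:
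\[
1\otimes1\mapsto s_i,\qquad \varepsilon\otimes1\mapsto l_i,\qquad 1\otimes\varepsilon\mapsto r_i,\qquad \varepsilon\otimes\varepsilon\mapsto f_i.
\]
For the end rooms, define chain maps on $\Lambda$ by $\Phi_0(1)=s_0$, $\Phi_0(\varepsilon)=r_0$ and $\Phi_m(1)=s_m$, $\Phi_m(\varepsilon)=l_m$. The tensor product $\Phi=\Phi_0\otimes\dots\otimes\Phi_m$ is a chain map from $\Lambda^{\otimes2m}$ to the cellular chains of $(\mathbb R^2)^n$. The tensor factors in positions $2i-1$ and $2i$ govern the use of the hinge $c_i$ by the rooms $S_{i-1}$ and $S_i$, respectively.

The element $\omega=\varepsilon\otimes1-1\otimes\varepsilon$ is a cycle, so
\[
z=\Phi(\omega^{\otimes m})
\]
is an $m$-cycle. Expanding, $z$ is a signed sum, over the $2^m$ assignments, of the product of the selected chains. In each such product no hinge is used by two rooms. Hence every cell of $z$ consists of disjoint blocks, and $z$ is a cycle of $X(n;D)$. Property (1) is immediate.

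The dimension of the chain selected in a room is the number of hinges that the room receives. Reading these numbers from left to right recovers the assignment. So different assignments contribute different cells to $z$. Since every nonzero coefficient of $s_i$, $l_i$, $r_i$, and $f_i$ is $\pm1$, property (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:warmup}]
The string with two light ends gives a nonzero $m$-cycle in $X(m+1;D)$. A block of dimension $d$ in $D$ contains at least $d$ hinges, so this complex has no cells of dimension greater than $m$. The cycle is therefore not a boundary.
\end{proof}

Parallel copies of this band fill the plane with about one piece and one degree of homology for every three sites. This accounts for the vertex $(\frac13,\frac13)$ of $\mathcal Q$. We still have to make the cycles survive in a rectangle, where no walls separate the bands.

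\section{Independent cycles from maximal cells}\label{sec:permute}

If a cell is not a face of any other cell, then its indicator function is a cocycle, and no cycle containing that cell is a boundary. This standard observation was used by Jonsson \cite{Jonsson} for independence complexes of grids. Here it takes the place of the rigid stress tiles of \cite{AKM}.

Let $\sigma$ be a cell of $X(n;D)$. A site of $D$ is \term{vacant} if it lies in no block of $\sigma$. A block of $\sigma$ is \term{locked} if it is a quad, or if it is a domino and each of the two quads of $\mathbb Z^2$ containing it meets another block of $\sigma$.

A \term{tile} $T$ consists of a finite set $D$ of sites, an integral cellular $j$-cycle $z$ of $X(n;D)$, a \term{marked} $j$-cell $\sigma$, and a partition of the pieces into \term{clusters} of size at most $3$, each with a subset of $D$ as its \term{home}. We require the following.
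\begin{itemize}
\item[(T1)] The coefficient of $\sigma$ in $z$ is $\pm1$.
\item[(T2)] In every cell of $z$, each piece lies in the home of its cluster. Each block of $\sigma$ lies in the home of only one cluster.
\item[(T3)] Every site of $\mathbb Z^2$ adjacent to a vacant site belongs to $D$, and is either vacant or in a locked block.
\end{itemize}
We write $h=\abs D-n$ for the amount of free area, and $w(T)=(h,j)$.

An isometry of $\mathbb Z^2$ takes tiles to tiles. A union of tiles on disjoint sets of sites is again a tile, using the product of the cycles and the product of the marked cells. The vector $w$ is additive under such unions.

The next lemma is the analogue of \cite[Lemma 3.1]{AKM}.

\begin{lemma}\label{lem:permute}
If there is a tile $T$ whose set of sites is the $p$ by $q$ board, with $w(T)=(pq-n,j)$, then $\dim H_j[C(n;p,q)]\ge6^{-n/3}\,n!$.
\end{lemma}

\begin{proof}
If $\sigma$ were a proper face of another cell, then some block of $\sigma$ could be enlarged using only vacant sites. That block would be adjacent to a vacant site, hence locked by (T3). But a locked block cannot be enlarged in this way. So $\sigma$ is a maximal cell, as is $\pi\sigma$ for every permutation $\pi$ of the labels. Taking the coefficient of $\pi\sigma$ is therefore a linear functional on $H_j$.

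Let $G$ be the group of permutations that preserve every cluster. Since $k!\le6^{k/3}$ for $k\le3$, we have $\abs G\le6^{n/3}$. By (T2), the cell $\pi\sigma$ can occur in $z$ only if $\pi\in G$. Let $\pi_1,\dots,\pi_N$ represent the left cosets of $G$. Up to sign, the coefficient of $\pi_a\sigma$ in $\pi_bz$ is that of $\pi_b^{-1}\pi_a\sigma$ in $z$. This is $\pm1$ if $a=b$ and $0$ otherwise. Hence the $N=n!/\abs G$ classes $[\pi_bz]$ are linearly independent.
\end{proof}

\section{Constructing the tiles}\label{sec:tiles}

Whenever a tile is made from strings, its cycle is the product of the cycles of Lemma~\ref{lem:string}, and the pieces of each room form a cluster with that room as its home. Two rooms meet in at most a hinge, so (T2) holds provided that no monomer of the marked cell lies on a hinge. This will be the case throughout.

\subsection{Small tiles}
The following three tiles have no vacant sites, so (T3) is automatic.
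\begin{itemize}
\item The tile $I$ is one piece on one site. It has $w(I)=(0,0)$.
\item The tile $\Delta$ is one cluster of three pieces in a quad; it is the tile $\Delta_2$ of \cite{AKM}. Carrying the empty site three times around the quad gives a loop of twelve distinct edges. This loop is the cycle, and we mark any one of its edges. We have $w(\Delta)=(1,1)$.
\item The tile $Z$ is the string of length $2$ with two heavy ends. We assign both hinges to $S_1$, and mark a resulting cell, which consists of the quad $S_1$ and six monomers. There are $10$ sites and $7$ pieces, so $w(Z)=(3,2)$.
\end{itemize}
Each of these fits in a $4$ by $4$ square of sites.

\subsection{Two ways to mark a string}
For $m\ge2$, an \term{open string} has $S_0$ heavy and $S_m$ light. We assign $c_1$ to $S_1$, and $c_{i+1}$ to $S_i$ for $1\le i\le m-1$. We mark the cell consisting of
\begin{itemize}
\item three monomers in $S_0$, labeled as in a cell of $s_0$, and the quad $S_1$;
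\item the dominoes $\{b_i,c_{i+1}\}$ for $2\le i\le m-1$;
\item the monomer $b_m$.
\end{itemize}
Its vacant sites are $a_2,\dots,a_m$.

For $m\ge4$, a \term{closed string} has both ends heavy. We assign $c_1$ to $S_1$, assign $c_{i+1}$ to $S_i$ for $1\le i\le m-3$, and assign $c_{m-1}$ and $c_m$ to $S_{m-1}$. We mark the cell consisting of
\begin{itemize}
\item three monomers in $S_0$, labeled as in a cell of $s_0$, and the quad $S_1$;
\item the dominoes $\{b_i,c_{i+1}\}$ for $2\le i\le m-3$;
\item the monomer $b_{m-2}$;
\item the quad $S_{m-1}$, and three monomers in $S_m$, labeled as in a cell of $s_m$.
\end{itemize}
Its vacant sites are $a_2,\dots,a_{m-2}$.

Both marked cells satisfy (T1), by Lemma~\ref{lem:string}. Moreover, each domino $\{b_i,c_{i+1}\}$ is locked. Indeed, one of the quads containing it includes $c_i$, which is covered by the piece of $S_{i-1}$. The other includes $b_{i+1}$, which is covered by the piece of $S_{i+1}$. Consequently, \emph{every hinge lies in a locked block}.

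A single open or closed string does not satisfy (T3), because its vacant sites are exposed on one side. We remedy this by turning several strings to face each other, as in Figure~\ref{fig:tiles}. For a site $(\alpha,\beta)$ we use the diagonal coordinates
\[
u=\beta-\alpha,\qquad v=\alpha+\beta.
\]
The sites are the integer pairs $(u,v)$ with $u\equiv v\pmod2$, and a step to an adjacent site changes both $u$ and $v$ by $\pm1$.

\begin{figure}
\centering
\begin{tikzpicture}[scale=.42]
\def\closedstring{
\mono{0}{0}\mono{0}{1}\mono{1}{0}\blk{1}{1}{2}{2}
\blk{3}{2}{3}{3}\blk{4}{3}{4}{4}\blk{5}{4}{5}{5}
\mono{6}{5}\blk{6}{6}{7}{7}\mono{7}{8}\mono{8}{7}\mono{8}{8}
\vac{2}{3}\vac{3}{4}\vac{4}{5}\vac{5}{6}}
\closedstring
\begin{scope}[cm={0,1,1,0,(-1,2)}]\closedstring\end{scope}
\begin{scope}[shift={(16,-.5)}]
\foreach \t in {0,90,180,270}{
\begin{scope}[rotate around={\t:(1.5,5.5)}]
\mono{0}{0}\mono{0}{1}\mono{1}{0}\blk{1}{1}{2}{2}
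\blk{3}{2}{3}{3}\blk{4}{3}{4}{4}\mono{5}{4}
\end{scope}}
\foreach \uu in {1,3,5,7}{\foreach \vv in {5,7,9}{\vac{(\vv-\uu)/2}{(\vv+\uu)/2}}}
\foreach \uu in {2,4,6}{\foreach \vv in {4,6,8,10}{\vac{(\vv-\uu)/2}{(\vv+\uu)/2}}}
\end{scope}
\end{tikzpicture}
\caption{The marked cells of the double string $W_7$ (left) and the pinwheel $P_4$ (right). Small circles are vacant sites.}
\label{fig:tiles}
\end{figure}

\subsection{The double string}
Let $g(\alpha,\beta)=(\beta-1,\alpha+2)$. This glide reflection acts by $(u,v)\mapsto(3-u,v+1)$. The \term{double string} $W_m$ is the union of the closed string of length $m$ and its image under $g$.

\begin{lemma}\label{lem:double}
For $m\ge4$, the double string $W_m$ is a tile with $w(W_m)=(4m-2,2m)$. Its sites satisfy $-1\le u\le4$ and $0\le v\le2m+3$.
\end{lemma}

\begin{proof}
The first string lies in $-1\le u\le1$, $0\le v\le2m+2$. Its image lies in $2\le u\le4$, $1\le v\le2m+3$, so the two are disjoint. Each has $3m+4$ sites, $m+5$ pieces, and degree $m$, which gives the value of $w$.

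It remains to check (T3). The vacant sites are $a_i$ and $g(a_i)=(i,i+2)$ for $2\le i\le m-2$. The neighbors of $a_i$ are two hinges together with $g(a_{i-1})$ and $g(a_i)$. The neighbors of $g(a_i)$ are two hinges together with $a_i$ and $a_{i+1}$. Hinges lie in locked blocks. The other sites listed have indices between $1$ and $m-1$. Those with index $1$ or $m-1$ lie in quads, and the rest are vacant.
\end{proof}

This tile already gives an explicit counterexample to \eqref{eq:conj}.

\begin{corollary}
The group $H_{600}[C(1234;18,133)]$ is nonzero, although $600>\frac{18\cdot133}{4}$.
\end{corollary}

\begin{proof}
The tile $W_{15}$ occupies $18$ columns and $19$ rows, and $w(W_{15})=(58,30)$. Its translates upward by $0,6,\dots,114$ have disjoint ranges of $u$, and they fit in an $18$ by $133$ board. Filling the remaining sites with copies of $I$ gives a tile with $w=(1160,600)$. Since $18\cdot133-1160=1234$, Lemma~\ref{lem:permute} applies.
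\end{proof}

\subsection{The pinwheel}
To reach low densities we need a tile that is almost empty. Let $\rho(\alpha,\beta)=(m+3-\beta,\alpha+m)$. This quarter turn acts by $(u,v)\mapsto(v-3,\,2m+3-u)$. It preserves the set of sites
\[
V=\{1\le u\le2m-1,\ \ 4\le v\le2m+2\},
\]
and cyclically permutes the four inequalities defining it. The \term{pinwheel} $P_m$ consists of the open string of length $m$, its images under $\rho$, $\rho^2$, and $\rho^3$, and all remaining sites of $V$, on which we place no further pieces.

\begin{lemma}\label{lem:pinwheel}
For $m\ge2$, the pinwheel $P_m$ is a tile with $j=4m$ and $h\ge2m(m-1)$. Its sites satisfy $-3\le u\le2m+3$ and $0\le v\le2m+6$.
\end{lemma}

\begin{proof}
The open string occupies the sites with $\abs u\le1$ and $0\le v\le2m+1$. Its image under $\rho$ has $v\ge2m+2$, and its image under $\rho^2$ has $u\ge2m-1$. So it is disjoint from both, and by symmetry all four strings are pairwise disjoint. The box in the statement is invariant under $\rho$ and contains $V$ and the first string, so it contains $P_m$.

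The first string meets $V$ exactly in its vacant sites $a_2,\dots,a_m$. By symmetry, the set of vacant sites of $P_m$ is $V$. Thus $h\ge\abs V=2m(m-1)$.

For (T3), consider a site outside $V$ that is adjacent to a site of $V$. After applying a power of $\rho$, we may assume that it has $u=0$. Its neighbor in $V$ then has $u=1$, and so is one of $a_2,\dots,a_m$. Hence the site is one of $c_2,\dots,c_{m+1}$. The sites $c_2,\dots,c_m$ are hinges, and $c_{m+1}=\rho(a_1)$ lies in the quad $\rho(S_1)$. All of them lie in locked blocks.
\end{proof}

\section{Main proof}\label{sec:proof}

In this section we use the coordinates $(1-x,y)=(\frac h{pq},\frac j{pq})$. In these coordinates $\mathcal Q$ becomes the congruent quadrilateral $\mathcal Q'$ with vertices
\[
w_1=(0,0),\qquad w_2=(\tfrac14,\tfrac14),\qquad w_3=(\tfrac23,\tfrac13),\qquad w_4=(1,0).
\]
Lemma~\ref{lem:diamond} approximates the four vertices by tiles of a common shape, and Lemma~\ref{lem:mix} mixes these to approximate any point of $\mathcal Q'$. We then correct the error exactly with small tiles. All implied constants are absolute.

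A \term{$k$-diamond} is a lattice translate of the set of sites $\{0\le u<6k,\ 0\le v<6k\}$. It has $18k^2$ sites. Shifting $u$ and $v$ by multiples of $6k$ partitions $\mathbb Z^2$ into $k$-diamonds.

\begin{lemma}\label{lem:diamond}
For all sufficiently large $k$, a $k$-diamond is the set of sites of tiles $T_1,T_2,T_3,T_4$ with $w(T_i)=18k^2w_i+O(k)$. A $k$-diamond also contains $k^2$ pairwise disjoint $4$ by $4$ squares.
\end{lemma}

\begin{proof}
In each case we place some tiles and fill the remaining sites with copies of $I$. For $T_1$ we place nothing else. For $T_2$, partition $\mathbb Z^2$ into a regular grid of quads, and put a copy of $\Delta$ on each quad contained in the diamond. These cover all but $O(k)$ of its sites. The same argument with $4$ by $4$ squares gives $\frac{18}{16}k^2-O(k)$ of them, which proves the last assertion.

Now let $m=3k-4$. For $T_3$, use the $k$ translates of $W_m$ by $(u,v)=(6i+1,1)$ for $0\le i<k$. By Lemma~\ref{lem:double} they are disjoint and lie in the diamond, and
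\[
w(T_3)=k(4m-2,2m)=(12k^2,6k^2)+O(k).
\]
For $T_4$, use the translate of $P_m$ by $(u,v)=(3,1)$. By Lemma~\ref{lem:pinwheel} it lies in the diamond, and $T_4$ has $j=4m$ and $2m(m-1)\le h\le18k^2$. Thus $w(T_4)=(18k^2,0)+O(k)$.
\end{proof}

\begin{lemma}\label{lem:mix}
There is an absolute constant $K_1$ such that the following holds whenever $p\le q$ and $p$ is sufficiently large. For every $\bar w\in\mathcal Q'$ and $\theta\in[0,1]$, the board contains a tile $T$ with
\[
\bigl\lVert w(T)-(1-\theta)\,pq\,\bar w\bigr\rVert_\infty\le K_1\frac{pq}{\sqrt p},
\]
together with at least $\theta pq/20$ squares of size $4$ by $4$ that are disjoint from $T$ and from each other.
\end{lemma}

\begin{proof}
Let $k=\lfloor\sqrt p\rfloor$ and partition $\mathbb Z^2$ into $k$-diamonds. Let $N$ be the number of them contained in the board. These cover every site of the board except some within distance $O(k)$ of its boundary, so
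\[
18k^2N=pq-O(kq)=pq-O(pq/\sqrt p).
\]
Write $\bar w=\sum_i\lambda_iw_i$ as a convex combination. For each $i$, fill $\lfloor\lambda_i(1-\theta)N\rfloor$ of the diamonds with the tile $T_i$, and let $T$ be the union. By Lemma~\ref{lem:diamond},
\[
w(T)=(1-\theta)\,18k^2N\,\bar w+O(kN)+O(k^2)=(1-\theta)\,pq\,\bar w+O(pq/\sqrt p).
\]
At least $\theta N$ diamonds are unused. They contain at least $\theta Nk^2$ disjoint $4$ by $4$ squares, and $Nk^2\ge pq/20$ for large $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Lemma~\ref{lem:upper}. The hypothesis forces $K/\sqrt p\le1$, so by taking $K$ large we may assume that $p$ exceeds any given constant. Put $h=pq-n$, and set
\[
\eta=\frac{5K_1}{\sqrt p},\qquad \theta=100\eta,\qquad \bar w=\frac1{1-\theta}\Bigl(\frac h{pq}-5\eta,\ \frac j{pq}-4\eta\Bigr).
\]
We may assume that $\theta\le\frac12$. Then $\bar w$ is within $O(1/\sqrt p)$ of $(\frac h{pq},\frac j{pq})$, with an implied constant independent of $K$. So $\bar w\in\mathcal Q'$ if $K$ is large enough.

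Let $T$ be the tile given by Lemma~\ref{lem:mix}. The remainder $(h',j')=(h,j)-w(T)$ is an integer vector satisfying
\[
\abs{h'-5\eta pq}\le\tfrac15\eta pq,\qquad \abs{j'-4\eta pq}\le\tfrac15\eta pq.
\]
Put $A=3j'-2h'$ and $B=h'-j'$, so that
\[
(h',j')=A\,(1,1)+B\,(3,2)=A\,w(\Delta)+B\,w(Z).
\]
The estimates give $\eta pq\le A\le3\eta pq$ and $\frac35\eta pq\le B\le\frac75\eta pq$. So $A$ and $B$ are positive integers with $A+B\le5\eta pq=\theta pq/20$.

Place $A$ copies of $\Delta$ and $B$ copies of $Z$ in the $4$ by $4$ squares provided by Lemma~\ref{lem:mix}, and cover all remaining sites of the board with copies of $I$. Together with $T$ these form a tile on the whole board with vector $(h,j)$. Lemma~\ref{lem:permute} gives the lower bound. The statement about sequences follows because $\log n!=n\log n+O(n)$.
\end{proof}

\section{The vanishing theorem}\label{sec:vanish}

The bounds \eqref{eq:known} are proved in \cite{ABKMS} by grouping cells according to the upper right corners of their blocks. We follow the same idea with a different choice of corner, one that treats the two colors of a checkerboard unequally. The resulting local complexes are descending links in the sense of Bestvina and Brady \cite{BB}. We repeatedly use the fact that if a finite filtered chain complex has nonzero homology in some degree, then so does its associated graded complex.

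Color the sites black and white in checkerboard fashion, so that at most half of the sites of the board are black. For a finite graph $\Gamma$, let $M(\Gamma)$ be the augmented chain complex of its matching complex, graded by the number of edges. Thus the matchings with $k$ edges form a basis in degree $k$, and the differential deletes one edge at a time. The first case in the next proof is a standard reduction for independence complexes; compare \cite{Engstrom}.

\begin{lemma}\label{lem:matching}
Let $\Gamma$ be a graph whose vertices are $N_b$ black sites and $N_w$ white sites, and in which every edge joins a white site to its right, upper, or lower neighbor. If $H_k[M(\Gamma)]\ne0$, then $4k\le N_b+2N_w$.
\end{lemma}

\begin{proof}
We use induction on $N_w$. If $N_w=0$, then $k=0$. Otherwise, choose a white vertex $a$ as far to the right as possible.

Suppose first that $a$ is joined to its right neighbor $c$. No other edge meets $c$, because the white sites above and below $c$ are farther right than $a$. The matchings in which $a$ is unmatched or matched to $c$ therefore span an acyclic subcomplex, a cone. The quotient is the direct sum of the complexes $M(\Gamma-\{a,c,c'\})$, shifted up by one degree, over the other neighbors $c'$ of $a$ in $\Gamma$. By induction $4(k-1)\le(N_b-2)+2(N_w-1)$, as required.

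Otherwise $a$ has $d\le2$ neighbors in $\Gamma$. For a matching, let $\mu$ be the set of its edges that meet one of these neighbors but do not meet $a$. Filter $M(\Gamma)$ by $\abs\mu$. The associated graded complex splits according to $\mu$. Let $\Gamma_\mu$ be obtained from $\Gamma$ by deleting $a$, its $d$ neighbors, and the white ends of the edges of $\mu$. The summand for $\mu$ is $M(\Sigma)\otimes M(\Gamma_\mu)$, shifted up by $\abs\mu$, where $\Sigma$ is a star with $t=d-\abs\mu$ edges at $a$. Some summand has homology in degree $k$. There are three cases.
\begin{itemize}
\item If $t=1$, then $M(\Sigma)$ is acyclic, so this summand has no homology.
\item If $t=2$, then $\mu$ is empty and $M(\Sigma)$ has homology only in degree $1$. Induction gives $4(k-1)\le(N_b-2)+2(N_w-1)$.
\item If $t=0$, then $\abs\mu=d$, and induction gives $4(k-d)\le(N_b-d)+2(N_w-d-1)$. So $4k\le N_b+2N_w+d-2$.
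\end{itemize}
Since $d\le2$, the required inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
Let $D$ be the board, let $h=pq-n$, and suppose that $H_j[X(n;D)]\ne0$. Give the site $(\alpha,\beta)$ height $2\alpha+1$ if it is black and $2\alpha$ if it is white. Every block has a unique highest site, which we call its \term{head}. The head of a horizontal domino is its right site, the head of a vertical domino is its black site, and the head of a quad is the black site in its right column.

Filter the cellular chain complex by the total height of the heads. A face of a cell has the same total height exactly when it has the same heads. So the associated graded complex splits according to the $n$-tuple of heads. Fix a tuple whose summand has homology in degree $j$, and call the $h$ other sites of the board \term{free}. An \term{arm} is an edge from one of the heads to an adjacent free site of smaller height. An arm from a white head points left, and an arm from a black head points left, up, or down.

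A $j$-cell with the given heads contains exactly $j$ arms within its blocks, and is determined by them. The sets of arms that arise in this way form a simplicial complex $L$. The summand is the augmented chain complex of $L$, graded by the number of arms.

Suppose that a white head $a$ has an arm, ending at the free black site $c$ on its left. Any block that contains $c$, and does not have $c$ as its head, also contains $a$. So no other piece can cover $c$, and this arm can be added to every simplex of $L$. Then $L$ is a cone, contrary to our choice. Hence all arms go from black heads to free white sites.

Call a free white site \term{special} if its left neighbor is also free, and \term{ordinary} otherwise. We use the same words for the arms ending at these sites. A quad consists of its head, the ends of a horizontal arm and a vertical arm, and the black site to the left of the end of the vertical arm. It follows that a set of arms is a simplex of $L$ if and only if
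\begin{enumerate}
\item no two of the arms end at the same site, and
\item each head has either at most one arm, or exactly one horizontal arm and one special vertical arm.
\end{enumerate}
No further condition is needed at the free black sites, because two quads sharing such a site would also share its right neighbor.

Now filter by the number of special arms. The associated graded complex splits according to the set $\tau\in L$ of special arms. Given $\tau$, let $\Gamma$ be the graph whose vertices are the black heads and the ordinary free white sites, and whose edges are the ordinary arms $\gamma$ with $\tau\cup\{\gamma\}\in L$. By (1) and (2), a set of such edges can be added to $\tau$ exactly when it is a matching. So the summand for $\tau$ is $M(\Gamma)$, shifted up by $\abs\tau$, and for some $\tau$ we have $H_{j-\abs\tau}[M(\Gamma)]\ne0$.

Let $s$ be the number of special sites. Then $\abs\tau\le s$. The special sites and their left neighbors are $2s$ distinct free sites, so $\Gamma$ has at most $h-2s$ white vertices. It has at most $pq/2$ black vertices. Lemma~\ref{lem:matching} gives
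\[
4j\le4s+\frac{pq}2+2(h-2s)=\frac{pq}2+2(pq-n),
\]
which is the inequality $8j+4n\le5pq$.
\end{proof}

Theorem~\ref{thm:vanish} is exact in the highest degree that the free area allows. If $p$ and $q$ are even and $0\le j\le pq$, then $H_j[C(pq-j;p,q)]$ is nonzero if and only if $j\le pq/4$. The theorem gives one direction, and a tiling by $j$ copies of $\Delta$ and copies of $I$ gives the other.

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item The only part of the large-scale boundary of the solid regime that remains unknown lies in the triangle $\mathcal T$. It would be settled by a positive answer to the following.

\begin{question}
Does $H_j[C(n;p,q)]\ne0$ imply $5j+n\le2pq$?
\end{question}

The inequality can be written as $5j\le n+2h$. Equality holds for $\Delta$, which uses three pieces and one unit of free area per degree. It holds asymptotically for long strings, which use one piece and two units of free area per degree.

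\medskip
\item Alpert, Kahle, and MacPherson conjecture in \cite[Section 6]{AKM} that in the interior of $\mathcal R$ the logarithm of the Betti number is $n\log n+C_{x,y}\,n+o(n)$, for a constant depending only on $(x,y)$. The conjecture now makes sense throughout the interior of $\mathcal Q$. Theorem~\ref{thm:main} shows that the second term is $O(n)$ there, as their proof implicitly does in the interior of $\mathcal R$. We have not proved that the constant exists.

\medskip
\item How close to the upper boundary of $\mathcal Q$ does factorial growth persist? Our margin $K/\sqrt p$ comes from using diamonds of a single size. Can it be reduced to $O(1/p)$?
\end{enumerate}

\end{document}
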